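# Infinitely many coexisting attractors in star-like networks of Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study star-like networks of Hénon maps with the classical parameters $\alpha=1.4$, $\beta=0.3$. Their wild multistability has so far been known from simulations. We prove that every sufficiently large star has infinitely many coexisting stable periodic orbits for a residual set of couplings in an interval near $0.232$. There are also couplings, chosen independently of the size $N$, at which the number of attractors not related by symmetry grows faster than any power of $N$. Finally, we find a second area where the list of regimes depends on $N$. It lies inside the range of full chaotic synchronization and carries at least $(1-o(1))2^{N-2}$ attractors.

## I. Introduction

A star consists of a hub and of subordinate nodes attached only to the hub. It is the simplest strongly inhomogeneous network and a basic fragment of scale-free ones.

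Kuptsov and Kuptsova [1] catalogued the regimes of stars of Hénon maps with $N\le7$. For couplings $0.13\lesssim\epsilon\lesssim0.26$ they observed many attractors with narrow ranges of existence, and named this *wild multistability*. They conjectured that elsewhere the catalog is essentially independent of $N$. In Ref. [2] they reduced cluster states to smaller weighted stars. These papers leave open how many attractors a star can have.

Counting attractors by cluster partitions goes back to Kaneko [3]. Paper [4] treats a solitary oscillator as a probe driven by a synchronized bulk, and follows its transition to chaos numerically. We use both ideas. Reference [5] describes infinitely many stable orbits of two coupled quadratic maps, with the local parameter tuned to the accumulation point of period doublings.

The general mechanism for infinitely many attractors is a homoclinic tangency. This is shown in Refs. [6,7] for the plane and in Refs. [8–10] for higher dimensions. For a single Hénon map, tangencies and infinitely many sinks are obtained by adjusting $\alpha$ and $\beta$ [11,12]. These results do not settle the question for the star. Its local parameters are fixed, and its dynamics on the synchronization manifold does not depend on the coupling.

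We construct a tangency off that manifold, with one subordinate separated from all the others. In the probe limit $N=\infty$ it violates the genericity conditions of the multidimensional theory. We show that the feedback of order $1/N$ restores them. No simulations are used: all numerical inequalities follow by elementary interval arithmetic from the bounds and tables printed below.

We first introduce the model and the criterion to be checked. Then the results are stated, and after that the existence and stability of the regimes are proved.

## II. Model system

Put $M=N-1$, $s=1-\epsilon$ and $c=1-\beta$, with $\alpha=1.4$ and $\beta=0.3$. The network of Ref. [1] is

$$
\begin{gathered}
x_n(t+1)=\alpha-u_n(t)^2+y_n(t),\qquad y_n(t+1)=\beta x_n(t),\\
u_1=sx_1+\frac{\epsilon}{M}\sum_{n=2}^N x_n,\qquad u_n=sx_n+\epsilon x_1\quad(n\ge2).
\end{gathered}\tag{1}
$$

For $\epsilon\ne1/2,1$ the change $x\mapsto u$ is invertible. Write $h=u_1$ and

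$$(\mathcal Tv)(t)=v(t+1)-\beta v(t-1).$$

Let the subordinates form fully synchronized clusters, and let cluster $i$ have state $u_i$ and contain a fraction $w_i$ of them. Then

$$
\mathcal Th=\alpha-sh^2-\epsilon\sum_i w_iu_i^2,\qquad
\mathcal Tu_i=\alpha-\epsilon h^2-su_i^2. \tag{2}
$$

Perturbations with zero sum inside cluster $i$ obey

$$\mathcal Tq=-2su_iq. \tag{3}$$

Together with the perturbations of (2), they span the whole tangent space [2].

A *sink* is a periodic orbit whose multipliers all lie strictly inside the unit circle. Thus a sink of (2) is a sink of (1) if (3) is exponentially stable for each cluster with more than one node. We denote by $\mathcal N(N,\epsilon)$ the number of sinks of (1), counted up to permutations of the subordinates.

## III. Criterion of infinite multistability

Let $F_\epsilon$ be a smooth one-parameter family of diffeomorphisms. Suppose that $F_{\epsilon_0}$ has a hyperbolic fixed point $O$ with exactly one unstable multiplier $\gamma$, and an orbit $\Gamma$ homoclinic to $O$. Consider the following conditions.

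**(H1)** The stable multipliers of largest modulus are a simple real $\lambda$ or a simple nonreal pair $\lambda,\bar\lambda$, and $|\lambda\gamma|<1$.

**(H2)** The manifolds $W^u(O)$ and $W^s(O)$ have a quadratic tangency along $\Gamma$, which splits with nonzero speed as $\epsilon$ varies.

If there are other stable multipliers, fix $r<|\lambda|$ larger than all their moduli, and add two conditions.

**(H3)** The orbit $\Gamma$ does not lie in the strong stable manifold of $O$.

**(H4)** No nonzero tangent vector $v$ at a point of $\Gamma$ satisfies $\sup_{n\in\mathbb Z}r^{-n}|DF^nv|<\infty$.

Condition (H4) is the usual transversality of the extended unstable manifold to the strong stable foliation. Indeed, their tangent spaces have complementary dimensions and are characterized by this bound for $n\le0$ and $n\ge0$, respectively.

**Theorem A** (Newhouse and Robinson [6,7] in the plane; Gonchenko, Turaev and Shilnikov [8,10] in general). *Assume (H1)–(H4), and let $U$ be a neighborhood of $O\cup\Gamma$. Arbitrarily close to $\epsilon_0$ there are open intervals in which, for a residual set of $\epsilon$, the map $F_\epsilon$ has infinitely many sinks contained in $U$.*

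Here a residual set is one containing a countable intersection of open dense sets.

## IV. Regimes of large stars

### A. The area of wild multistability

**Theorem 1.** *There is $N_0$ with the following property. For every $N\ge N_0$ there is an open interval $J_N\subset(0.231,0.233)$ such that $\mathcal N(N,\epsilon)=\infty$ for a residual set of $\epsilon\in J_N$.*

On the sinks we construct, $N-2$ subordinates are fully synchronized and the last one oscillates separately. The interval $J_N$ depends on $N$. In the next statement the coupling is fixed first.

**Theorem 2.** *There is an open interval $J\subset(0.231,0.233)$ such that, for a residual set of $\epsilon\in J$,*
$$\lim_{N\to\infty}\mathcal N(N,\epsilon)/N^m=\infty\quad\text{for every }m.$$

### B. The range of full chaotic synchronization

For $0.35\le\epsilon\le0.75$ the catalog of Ref. [1] contains only full chaotic synchronization.

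**Theorem 3.** *For all $\epsilon$ in a neighborhood of $2/3$, every star with odd $N\ge3$ has a period-two sink with two equal clusters. As $N\to\infty$ through all integers, there are at least $(1-o(1))2^{N-2}$ period-two sinks, and $\liminf\mathcal N(N,\epsilon)/N>0$.*

## V. Existence and stability of the regimes

Until Sec. V F we assume $\epsilon\in[0.231,0.233]$.

### A. The periodic background

Take two clusters in (2): a bulk $b$ of weight $1-\delta$ and a solitary node $u$ of weight $\delta$. Put $z=su$. Let $X=(h,b)$ at even times and $X=(b,h)$ at odd times. Then $h=j\cdot X$, where $j(t)=(1,0)$ for even $t$ and $j(t)=(0,1)$ for odd $t$. The equations become

$$
\begin{aligned}
\mathcal TX&=\begin{pmatrix}\alpha-\epsilon X_1^2-sX_2^2\\ \alpha-sX_1^2-\epsilon X_2^2\end{pmatrix}
-\epsilon\delta\left(\frac{z^2}{s^2}-b^2\right)j(t+1),\\
\mathcal Tz&=s(\alpha-\epsilon h^2)-z^2 .
\end{aligned}\tag{4}
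$$

At $\delta=0$ the first equation has the constant solution $X=(\kappa_-,\kappa_+)$, where

$$\kappa_\pm=\frac{\sigma\pm D}2,\qquad \sigma=\frac c{1-2\epsilon},\qquad D^2=4\alpha-2c\sigma-\sigma^2 .$$

This is the regime FCP of Ref. [1]. On this background the solitary node obeys

$$z(t+1)=a(t)-z(t)^2+\beta z(t-1). \tag{5}$$

Here $a(t)=A=s(\alpha-\epsilon\kappa_-^2)$ for even $t$, and $a(t)=B=s(\alpha-\epsilon\kappa_+^2)$ for odd $t$.

Let a prime denote $d/d\epsilon$. We have $\sigma\in[1.3011,1.3109]$, $D\in[1.4305,1.4442]$ and $\kappa_\pm'=(\sigma^2/c)[1\mp(\sigma+c)/D]$. Hence

$$
\begin{aligned}
\kappa_-'&\in[5.76,5.91], & \kappa_-&\in[-0.0716,-0.0598],\\
\kappa_+'&\in[-0.997,-0.932], & \kappa_+&\in[1.3706,1.3727].
\end{aligned}
$$

The derivative of $s(\alpha-\epsilon\kappa^2)$ is $-\alpha-(1-2\epsilon)\kappa^2-2s\epsilon\kappa\kappa'$. Using this and then evaluating at the endpoints, we get

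$$
\begin{aligned}
A'&\in[-1.29,-1.24], & A&\in[1.073,1.076],\\
B'&\in[-1.97,-1.91], & B&\in[0.738,0.742].
\end{aligned}\tag{6}
$$

At $\epsilon=0.232$ one has $A\in[1.07442,1.07444]$ and $B\in[0.73995,0.73997]$.

The linearized background equation is $\mathcal Tp=Gp$, with

$$G=-2\begin{pmatrix}\epsilon\kappa_-&s\kappa_+\\ s\kappa_-&\epsilon\kappa_+\end{pmatrix}.$$

Its eigenvalues are $f$ and $\bar f$, where $\operatorname{Im}f>0$ and

$$
\begin{gathered}
-\operatorname{Re}f=\epsilon\sigma\in[0.3005,0.3055],\\
(\operatorname{Im}f)^2=-4(1-2\epsilon)\kappa_-\kappa_+-\epsilon^2\sigma^2\in[0.0819,0.1210].
\end{gathered}
$$

Both quantities are monotone in $\epsilon$, so it suffices to evaluate them at the endpoints.

The one-step multipliers are $\nu$, $-\beta/\nu$ and their conjugates, where $\nu-\beta/\nu=f$. Write $\nu=-\sqrt R\,e^{-i\varphi}$ with $R>\beta$. Then

$$\cos\varphi=\frac{\sqrt R\,|\operatorname{Re}f|}{R-\beta},\qquad \sin\varphi=\frac{\sqrt R\,\operatorname{Im}f}{R+\beta}.$$

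The sum of the squares of the right-hand sides decreases with $R$. It exceeds $1$ at $R=0.52$ and is below $1$ at $R=0.54$. Therefore

$$R\in[0.52,0.54],\qquad\varphi\in[0.25,0.312]. \tag{7}$$

The left eigenvector of $G$ for $f$ is $E=(\theta,1)$, where

$$
\theta=-\frac{\epsilon D+i\operatorname{Im}f}{2s\kappa_+},\quad
-\operatorname{Re}\theta\in[0.156,0.161],\quad-\operatorname{Im}\theta\in[0.135,0.166]. \tag{8}
$$

For the bulk, the two-step matrix of (3) has determinant $\beta^2$ and trace $4s^2\kappa_-\kappa_++2\beta\in(0.3,0.5)$. So the bulk is transversally stable.

### B. Homoclinic tangency of the solitary node

By (6), the map $(w,v)\mapsto(-\sqrt{A-cv},\sqrt{B-cw})$ sends the rectangle

$$[-0.576,-0.567]\times[1.065,1.071] \tag{9}$$

into itself. A fixed point gives a solution $z_*$ of (5), equal to $w$ at even times and to $v$ at odd times. Its two-step matrix has determinant $\beta^2$ and trace $4wv+2\beta\in[-1.868,-1.815]$. Hence $z_*$ is a saddle with multipliers $\gamma$ and $\beta^2/\gamma$, where

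$$1.76<|\gamma|<1.82. \tag{10}$$

**Lemma 1.** *At some $\epsilon_*\in(0.231,0.233)$ the saddle $z_*$ of the two-step map of (5) has a homoclinic orbit $z$ satisfying (H2). This orbit lies in the intervals $I(t)$ of Table I.*

**Table I.** The column $I^0$ refers to $\epsilon=0.232$. A blank entry means $I^0(t)=I(t)$.

| $t$ | $I(t)$ | $I^0(t)$ | $k(t)$ |
|---|---|---|---|
| odd, $\le-7$ | [1.020, 1.120] | | [0.50, 0.60] |
| even, $\le-6$ | [−0.660, −0.505] | | [−1.21, −0.85] |
| −5 | [0.984, 1.028] | | [0.55, 0.63] |
| −4 | [−0.464, −0.430] | | [−1.50, −1.31] |
| −3 | [1.170, 1.183] | | [0.50, 0.53] |
| −2 | [−0.785, −0.773] | [−0.7805, −0.7775] | [−0.73, −0.70] |
| −1 | [0.817, 0.825] | [0.8202, 0.8209] | [0.694, 0.707] |
| 0 | [−0.169, −0.165] | −0.167 | not used |
| 1 | [1.286, 1.300] | [1.2926, 1.2930] | [0.410, 0.418] |
| 2 | [−0.995, −0.967] | [−0.9819, −0.9810] | [−0.58, −0.55] |
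| 3 | [0.478, 0.522] | [0.4983, 0.4997] | [0.60, 0.68] |
| 4 | [0.180, 0.210] | [0.1960, 0.1970] | [1.76, 2.00] |
| 5 | [1.177, 1.193] | [1.1852, 1.1859] | [0.47, 0.49] |
| 6 | [−0.618, −0.595] | [−0.6071, −0.6060] | [−0.98, −0.93] |
| 7 | [1.053, 1.072] | [1.0617, 1.0627] | [0.54, 0.56] |
| 8 | [−0.585, −0.557] | [−0.5710, −0.5695] | [−1.06, −0.98] |
| odd, $\ge9$ | [1.058, 1.078] | [1.0673, 1.0685] | [0.53, 0.56] |
| even, $\ge10$ | [−0.585, −0.557] | [−0.5725, −0.5710] | [−1.06, −0.98] |

*Proof.* **Step 1: linear equations.** For any sequence $z(t)\in I(t)$ define the continued fractions

$$
k(t)=\frac1{2z(t)+\beta k(t+1)}\quad(t>0),\qquad
k(t)=\frac1{2z(t)+\beta k(t-1)}\quad(t<0).
$$

These recursions preserve the intervals in the last column of the table. They contract on the tails, where $\beta k^2<1/2$. So $k$ is well defined and lies in those intervals.

Set $\psi(0)=1$ and

$$
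\begin{gathered}
\psi(t)=-k(t)\psi(t-1)\quad(t>0),\qquad \psi(t)=\beta k(t)\psi(t+1)\quad(t<0),\\
\zeta(t)=(-\beta)^t\psi(t),\qquad \Delta=2z(0)+\beta k(1)+\beta k(-1).
\end{gathered}\tag{11}
$$

Both $\psi$ and $\zeta$ decay in both directions. The resulting enclosures are listed in Table II below. Over two steps away from zero, $|\psi|$ is multiplied by at most $0.6$ for $t\ge5$, and by at most $0.09$ for $t\le-2$.

The sequence $(\mathcal T+2z)\zeta$ vanishes for $t\neq0$ and equals $\Delta$ at $t=0$. Summation by parts gives

$$\sum_t\psi(t)\,[(\mathcal T+2z)q](t)=\Delta\,q(0) \tag{12}$$

whenever $\psi q$ is absolutely summable.

**Step 2: the two arcs.** Regard $\tau=z(0)\in I(0)$ and $\eta=z(4)\in I(4)$ as parameters. For $t\ne0,4$ write (5) in the square-root form familiar from the anti-integrable limit [13]:

$$z(t)=\pm\sqrt{a(t)+\beta z(t-1)-z(t+1)}, \tag{13}$$

with the sign of $I(t)$. Substituting the endpoints row by row shows that the right-hand side lies in $I(t)$. For example, at $t=3$ the radicand lies in $[0.2295,0.2719]\subset[0.478^2,0.522^2]$.

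Take the weights $m(t)=3$ for even $t$ and $m(t)=2$ for odd $t$, except that $m(-3)=1.8$ and $m(0)=m(4)=0$. For $t\ne0,4$,

$$\beta m(t-1)+m(t+1)\le0.995\cdot2m(t)\min|I(t)|.$$

So (13) is a contraction in the norm $\sup_{t\ne0,4}|z(t)|/m(t)$. Its fixed point depends smoothly on $(\tau,\eta,\epsilon)$.

Any limit of even shifts of this fixed point to $\pm\infty$ is a two-sided solution in the intervals of the first two rows. By the same contraction, that limit is $z_*$. Thus $z(t)-z_*(t)\to0$ as $|t|\to\infty$.

The equation at $t=4$ is $\Phi=0$, where $\Phi=A+\beta z(3)-z(5)-\eta^2$. The function $\Phi$ has negative derivative in $\eta$, because

$$\partial_\eta z(5)=\beta k(5)>0,\qquad
\partial_\eta z(3)=-\left[2z(3)+\frac{\beta}{2z(2)+\beta/(2z(1))}\right]^{-1}<0 .$$

At $\eta=0.18$, Eq. (13) gives $z(3)\ge0.509$ and $z(5)\le1.190$, so $\Phi>0$. At $\eta=0.21$ it gives $z(3)\le0.492$ and $z(5)\ge1.181$, so $\Phi<0$. Hence $\Phi=0$ defines a smooth function $\eta(\tau,\epsilon)$.

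Only the equation at $t=0$ remains. Its residual is

$$S(\tau,\epsilon)=A-\tau^2+\beta z(-1)-z(1).$$

In the plane $(z(0),z(1))$, this is the vertical distance between an arc of the unstable manifold of $z_*$ and an arc of its stable manifold. Both arcs are graphs over $\tau$.

**Step 3: derivatives.** Differentiating the equations and using (12), we obtain the Melnikov-type formulas

$$S_\tau=-\Delta,\qquad S_{\tau\tau}=-2\sum\psi\zeta^2,\qquad S_\epsilon=\sum\psi a' .$$

By Table I, $\beta k(1)+\beta k(-1)\in[0.3312,0.3375]$. So $|\Delta|<0.008$ everywhere, $\Delta<0$ at $\tau=-0.169$, and $\Delta>0$ at $\tau=-0.165$.

For $t<0$ we have $|\zeta|\le1$ and $\sum|\psi|<0.3$. For $t>0$ we have $|\zeta|<0.13$ and $\sum|\psi|<2$. The term $t=0$ therefore dominates, and $S_{\tau\tau}<0$.

In $S_\epsilon$, combine each even $t\ge0$ with $t+1$ into the term $\psi(t)[A'-k(t+1)B']$. The pairs starting at $t=0,2,4,6$ are at most $-0.416$, $0.035$, $0.130$ and $0$. The later pairs add at most $0.066$. The term $t=-1$ is at most $-0.397$, and the terms $t\le-2$ add at most $0.084$. Thus

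$$S_\epsilon<-0.49. \tag{14}$$

**Step 4: location of the tangency.** At $(\tau,\epsilon)=(-0.167,0.232)$ the map (13) also preserves the smaller intervals $I^0(t)$. At $\eta=0.196$ we get $z(3)\ge0.4993$ and $z(5)\le1.1857$, so $\Phi>0$. At $\eta=0.197$ we get $z(3)\le0.4987$ and $z(5)\ge1.1853$, so $\Phi<0$. By uniqueness, the solution of Step 2 lies in $I^0$. This gives $|S(-0.167,0.232)|<0.00042$.

Since $|S_\tau|<0.008$, we have $|S(\tau,0.232)|<0.00044$ on $I(0)$. By (14), $S(\tau,0.231)>0>S(\tau,0.233)$. So the set $S=0$ is a graph over $I(0)$, and $\Delta$ changes sign along it. At some point of this graph $S=S_\tau=0$, while $S_{\tau\tau}\ne0$ and $S_\epsilon\ne0$. ∎

### C. Three sums along the homoclinic orbit

Fix $\epsilon=\epsilon_*$ and the orbit of Lemma 1. Put $\xi=z-z_*$ and $\omega(t)=\nu^tE\cdot j(t)$. The interaction of the solitary node with the background is described by

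$$
\Sigma_\psi=\sum_t\omega(t)\psi(t),\qquad
\Sigma_\zeta=\sum_t\omega(t)\zeta(-t),\qquad
\Sigma_\xi=\sum_t\omega(t)\xi(4-t).
$$

**Lemma 2.** *Let $W=f(f+2\epsilon\kappa_-)/(\nu+\beta/\nu)$. Then $\Sigma_\xi\neq0$ and $\operatorname{Im}(W\Sigma_\psi\Sigma_\zeta)\ne0$.*

**Table II.** Enclosures of the factors in the three sums.

| $t$ | $\operatorname{Re}\omega$ | $\operatorname{Im}\omega$ | $\psi(t)$ | $\zeta(-t)$ | $\xi(4-t)$ |
|---|---|---|---|---|---|
| −3 | [−1.96, −1.49] | [−2.15, −1.71] | [−.008, −.006] | [−.005, −.003] | [−.009, −.004] |
| −2 | [−.15, −.05] | [−.47, −.34] | [−.047, −.043] | [−.022, −.020] | [−.047, −.027] |
| −1 | [−1.35, −1.29] | [−.43, −.33] | [.208, .213] | [.123, .126] | [.106, .128] |
| 0 | [−.17, −.15] | [−.17, −.13] | 1 | 1 | [.747, .786] |
| 1 | [−.72, −.68] | [.17, .23] | [−.418, −.410] | [−.707, −.694] | [−.593, −.543] |
| 2 | [−.13, −.09] | [−.04, 0] | [−.243, −.225] | [−.517, −.485] | [−.428, −.391] |
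| 3 | [−.30, −.22] | [.25, .32] | [.135, .165] | [.242, .274] | [.215, .235] |
| 4 | [−.08, −.04] | [.01, .04] | [−.330, −.238] | [.318, .411] | [.398, .411] |
| 5 | [−.07, 0] | [.18, .22] | [.111, .162] | [−.259, −.175] | [−.254, −.240] |

*Proof.* The entries for $\omega$ follow from (7) and (8), and those for $\psi$ and $\zeta$ from (11). For $t\le5$, the bounds on $\xi(t)$ follow from Table I and (9).

For $t\ge6$ we use the equation $(\mathcal T+z+z_*)\xi=0$. The midpoint $(z+z_*)/2$ lies in the intervals of the first two rows of Table I. Since $\xi$ is bounded, $\xi(t)=\beta\tilde k(t)\xi(t-1)$, with $\tilde k$ in the $k$-intervals of those rows.

Now consider the omitted rows. In each of the last three columns, the entry is at most $0.0034$ in modulus at $t=-4$ and at most $0.0007$ at $t=-5$. Further back it is multiplied by at most $0.09$ every two steps. So the rows $t\le-4$ contribute less than $0.008$ to each sum.

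For the rows $t\ge6$ we have $|\omega(6)|<0.0365$, $|\omega(7)|<0.1158$ and $|\omega(t+2)|\le0.54|\omega(t)|$. Geometric majorants give the following bounds.

| Factor | Bound at $t=6$ | Bound at $t=7$ | Two-step ratio of the majorant | Contribution |
|---|---|---|---|---|
| $\psi(t)$ | 0.159 | 0.089 | 0.60 | $<0.024$ |
| $\zeta(-t)$ | 0.313 | 0.188 | 0.73 | $<0.055$ |
| $\xi(4-t)$ | 0.218 | 0.118 | 1 | $<0.048$ |

Adding the nine rows of Table II and these errors, we find

$$
\begin{gathered}
\operatorname{Re}\Sigma_\psi\in[-0.24,0],\qquad \operatorname{Im}\Sigma_\psi\le-0.10,\\
\operatorname{Re}\Sigma_\zeta\in[0,0.30],\qquad \operatorname{Im}\Sigma_\zeta\le-0.11,\qquad
\operatorname{Im}\Sigma_\xi\le-0.06 .
\end{gathered}
$$

Thus $\Sigma_\xi\ne0$, $\arg\Sigma_\psi\in[-158^\circ,-90^\circ]$ and $\arg\Sigma_\zeta\in[-90^\circ,-20^\circ]$.

By Sec. V A, the arguments of $f$, $f+2\epsilon\kappa_-$ and $\nu+\beta/\nu$ lie in $[130^\circ,137^\circ]$, $[133^\circ,140^\circ]$ and $[174^\circ,180^\circ]$. So $\arg W\in[83^\circ,103^\circ]$, and the argument of $W\Sigma_\psi\Sigma_\zeta$ lies in $[-165^\circ,-7^\circ]$. ∎

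### D. Finite stars: proof of Theorem 1

Let $F_{\epsilon,\delta}$ be the two-step map of (4). It is a polynomial diffeomorphism of $\mathbb R^6$. We verify (H1)–(H4) for every sufficiently small $\delta>0$.

**Condition (H1).** At $\delta=0$ the background and $z_*$ form a fixed point $O$. Its multipliers are

$$\gamma,\quad \nu^2,\quad\bar\nu^2,\quad \beta^2/\nu^2,\quad\beta^2/\bar\nu^2,\quad\beta^2/\gamma .$$

By (7) and (10), the leading stable pair $\nu^2,\bar\nu^2$ is nonreal, and $|\nu^2\gamma|<0.54\cdot1.82<1$. The last three multipliers have moduli below $0.18$. These properties persist for small $\delta$, and we may take $r=\beta$.

**Condition (H2).** At $\delta=0$ the plane $X\equiv(\kappa_-,\kappa_+)$ is invariant and contains $W^u(O)$. The hypersurface $W^s(O)$ is transverse to this plane near $O$, and hence along the whole planar stable curve. So the splitting of the manifolds in $\mathbb R^6$ is a nonvanishing multiple of $S$.

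By Lemma 1 and the implicit function theorem, (H2) holds at some $\epsilon(\delta)\to\epsilon_*$. The homoclinic solution $(X_\delta,z_\delta)$ tends to the one for $\delta=0$ uniformly in $t$.

**Two sequence spaces.** Let $\mathcal E$ be the space of two-sided sequences with finite norm $\sup_t\beta^{-t/2}|v(t)|$. Since $|\beta/\nu|<\sqrt\beta<|\nu|<1$, the operator $\mathcal T-G$ is invertible both on $\ell^\infty$ and on $\mathcal E$.

The functional $\Lambda(v)=\sum_t\nu^{-t}E\cdot v(t)$ is continuous on $\ell^\infty\cap\mathcal E$. For a vector sequence $p$ and a scalar sequence $q$ in this intersection, shifting the index gives

$$
\Lambda\big((\mathcal T-G)p\big)=0,\qquad
\Lambda\big((\mathcal Tq)(t)\,j(t+1)\big)=f\sum_t\omega(-t)q(t). \tag{15}
$$

Below, $G_\delta(t)$ denotes matrices tending to $G$ uniformly in $t$ as $\delta\to0$.

**Condition (H3).** Suppose that it fails along a sequence $\delta\to0$. Let $(X_{*\delta},z_{*\delta})$ be the continued saddle, and put $p=X_\delta-X_{*\delta}$. The contraction on the local strong stable manifolds is uniform in $\delta$. Hence $p$ and $z_\delta-z_{*\delta}$ are uniformly bounded in $\ell^\infty\cap\mathcal E$.

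Subtracting the equations (4) for the two solutions, we get

$$(\mathcal T-G_\delta)p=-\frac{\epsilon\delta}{s^2}\,(z_\delta^2-z_{*\delta}^2)\,j(t+1).$$

So $p/\delta$ is bounded in both norms. Divide by $\delta$, apply $\Lambda$, and pass to the limit by dominated convergence. The left side tends to zero by (15). Since $z^2-z_*^2=-\mathcal T\xi$, the right side tends to $\epsilon s^{-2}f\nu^{-4}\Sigma_\xi$. This contradicts Lemma 2.

**Condition (H4).** The variational equations along the homoclinic solution are

$$
(\mathcal T-G_\delta)p=-\frac{2\epsilon\delta}{s^2}\,z_\delta q\,j(t+1),\qquad
(\mathcal T+2z_\delta)q=-2s\epsilon\,h_\delta\,j\cdot p. \tag{16}
$$

The common tangent of the two manifolds gives a nonzero solution $(p_1,q_1)\in\ell^\infty$. Suppose that (H4) fails along a sequence $\delta\to0$. Then there is also a nonzero solution $(p_2,q_2)\in\mathcal E$. In the respective norms, the first equation gives $\|p_i\|=O(\delta)\|q_i\|$.

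The one-step growth rates at $z_*$ are $|\gamma|^{1/2}>1$ and $\beta|\gamma|^{-1/2}<\sqrt\beta$. So the equation $(\mathcal T+2z)q=0$ has an exponential dichotomy on each half-line, in both norms. On each half-line its admissible solutions are the multiples of $\zeta$, and $\zeta(0)=1$. It follows that the map

$$q\mapsto\big(q(0),\ (\mathcal T+2z)q|_{t\ne0}\big)$$

is invertible in both spaces. Hence $q_i(0)\ne0$ for small $\delta$, and with the normalization $q_i(0)=1$ we have $q_i\to\zeta$.

Since $-2z\zeta=\mathcal T\zeta$, the sequences $p_i/\delta$ converge to the solutions $P_1\in\ell^\infty$ and $P_2\in\mathcal E$ of

$$(\mathcal T-G)P=\varrho,\qquad \varrho(t)=\epsilon s^{-2}(\mathcal T\zeta)(t)\,j(t+1).$$

Construct $\psi_\delta$ from $z_\delta$ as in (11). For small $\delta$ it is uniformly $O(0.8^t)$ for $t>0$ and $O(0.4^{|t|})$ for $t<0$, and it tends to $\psi$. So (12) applies to the second equation of (16) for both solutions, and gives the same value for each. Subtract the two identities, divide by $\delta$ and pass to the limit. With $K=\operatorname{diag}(\kappa_-,\kappa_+)$, we obtain

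$$\sum_t\psi(t)\,j(t)\cdot K\,[P_1(t)-P_2(t)]=0. \tag{17}$$

We now compute this sum. The bounded solution of the scalar equation $(\mathcal T-f)x=g$ is

$$x(t)=\sum_{t'<t}\frac{\nu^{t-t'}-(-\beta/\nu)^{t-t'}}{\nu+\beta/\nu}\,g(t').$$

The solution in $\mathcal E$ is obtained from it by subtracting $\nu^t(\nu+\beta/\nu)^{-1}\sum_{t'\in\mathbb Z}\nu^{-t'}g(t')$. Using the spectral projector $\Pi=(G-\bar f)/(f-\bar f)$, we therefore have

$$P_1(t)-P_2(t)=2\operatorname{Re}\left[\frac{\nu^t}{\nu+\beta/\nu}\,\Pi\sum_{t'}\nu^{-t'}\varrho(t')\right].$$

The matrix $KG$ is symmetric. So $K\Pi$ is symmetric, with rows proportional to $E$. Its lower right entry gives

$$K\Pi=\frac{\kappa_+(f+2\epsilon\kappa_-)}{f-\bar f}\,E^{\mathsf T}E .$$

By (15), $\Lambda(\varrho)=\epsilon s^{-2}f\Sigma_\zeta$. Thus the left side of (17) equals

$$\frac{\epsilon\kappa_+}{s^2\operatorname{Im}f}\,\operatorname{Im}(W\Sigma_\psi\Sigma_\zeta).$$

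This is nonzero by Lemma 2, which is a contradiction.

**Return to the network.** Take $\delta=1/M$ with $M$ large. Theorem A gives an interval $J_N$ near $\epsilon(\delta)$. For a residual subset of it, (4) has infinitely many sinks in a prescribed neighborhood $U$ of $O\cup\Gamma$.

If $\delta$ and $U$ are small, the bulk variable on these sinks stays uniformly close to its FCP values. The two-step matrices of (3) are then close to the stable matrix found in Sec. V A, and they all contract one common norm. Hence these orbits are sinks of the full system (1). The permutation group is finite, so $\mathcal N(N,\epsilon)=\infty$. ∎

### E. Many small clusters: proof of Theorem 2

The two-step map of (5) has Jacobian $\beta^2<1$. By Lemma 1 and the planar case of Theorem A, it has infinitely many sinks for a residual set of $\epsilon$ in an interval $J$. Fix such an $\epsilon$ and an integer $d$. Choose $d$ distinct sinks, different from the orbit of the bulk.

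Consider (2) with the bulk and $d$ further clusters, of weights $w_1,\dots,w_d$. When all these weights vanish, put the hub and the bulk in the regime FCP, and cluster $i$ on the $i$th sink. The monodromy matrix over a common period is block triangular with stable diagonal blocks. Equation (3) for cluster $i$ is the linearization of (5), so it is also stable.

By the implicit function theorem, this orbit persists for $0\le w_i\le w_0$, with some $0<w_0<1/(d+1)$. It stays stable in all directions, and its clusters stay distinct.

Every choice of integers $1\le m_1<\dots<m_d\le w_0M$ therefore gives a sink of (1), with $w_i=m_i/M$. Permutations preserve the set of cluster sizes. Hence

$$\mathcal N(N,\epsilon)\ge\binom{\lfloor w_0M\rfloor}{d}.$$

Taking $d=m+1$ proves the theorem. ∎

### F. Two clusters in anti-phase: proof of Theorem 3

Let $\epsilon=2/3$ and $w_1=w_2=1/2$. Put

$$h_0=\frac{7-\sqrt{21}}{20},\qquad u_0=2.1-h_0 ,$$

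so that $h_0^2-0.7h_0+0.07=0$. Substitution in (2) shows that there is a solution with the hub at rest at $h_0$, while the two clusters alternate between $u_0$ and $h_0$ in anti-phase.

Exchange the two cluster labels at every step. The linearization becomes $\mathcal Tp=-\frac23Hp$, where

$$H=\begin{pmatrix}h_0&u_0&h_0\\2h_0&0&h_0\\2h_0&u_0&0\end{pmatrix}.$$

The characteristic polynomial of $H$ is

$$(x-h_0)(x^2-u_0h_0)-2h_0(2.1x+2u_0h_0).$$

Here $h_0\in[0.1208,0.1209]$ and $u_0h_0\in[0.239,0.240]$. At $x=-1.05,\,-0.3,\,0,\,1.05$ the polynomial has the signs $-,+,-,+$. So each eigenvalue $f$ of $-\frac23H$ is real, with $|f|<0.7=1-\beta$. Both roots of $\nu^2-f\nu-\beta=0$ then lie inside the unit circle.

For either cluster, the two-step matrix of (3) has determinant $\beta^2$ and trace $\frac49u_0h_0+2\beta\in(0,1+\beta^2)$. So the orbit is also transversally stable. It persists as a sink for weights $(w,1-w)$ with $|w-\frac12|<w_0$ and for $|\epsilon-\frac23|<w_0$, where $w_0>0$ does not depend on $N$. Taking $w=1/2$ gives the assertion for odd $N$.

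For general $N$, choose any subset of the subordinates whose size $m$ satisfies $|m/M-\frac12|<w_0$, and let it be the cluster that starts near $u_0$. Different subsets give different attracting points of period two. By Chebyshev's inequality there are at least $[1-1/(4w_0^2M)]\,2^M$ such subsets. Each orbit contains two points, so there are at least $(1-o(1))2^{N-2}$ sinks.

The pair of sizes $\{m,M-m\}$ is invariant under permutations. Hence $\mathcal N(N,\epsilon)\ge w_0M-1$. ∎

On the orbit with $w=1/2$ and $\epsilon=2/3$, the subordinates reach $x=(\alpha-u_0^2)/c\approx-3.6$. This is far outside the attractor of a single map, which may explain why the regime is absent from the earlier catalog.

## VI. Outline and conclusions

For star-like networks of Hénon maps at the classical parameters, we have established the following.

- Every sufficiently large finite star has infinitely many coexisting periodic attractors at suitable couplings. The coupling is the only parameter that is adjusted.
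- At suitable fixed couplings, the number of attractors not related by symmetry grows faster than any power of $N$.
- The wild multistability area is not the only exception to the size independence conjectured in Ref. [1]. Near $\epsilon=2/3$ the number of attractors is at least exponential in $N$.

The proof does not give a value of $N_0$, so Theorem 1 makes no claim about the small stars of Ref. [1]. It also says nothing about the Lebesgue measure of the residual sets or the sizes of the basins.
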